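\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ga}{\Gamma}
\newcommand{\tg}{\tau(\Gamma)}
\newcommand{\elg}{\ell(\Gamma)}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The tau constant of a highly connected metrized graph]
{The tau constant of a highly connected metrized graph with arbitrary edge lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cinkir conjectured that the tau constant of a metrized graph is at least $\frac1{108}$ of its total length. This is true if the edges have equal lengths and the valences are at least $3$, and Wang has shown that it is false in general. We prove that $\frac1{108}$ is nevertheless the asymptotically optimal constant, for arbitrary edge lengths, on graphs of large girth and cyclic edge connectivity and on almost all cubic graphs. In the first case, the optimal constant for valences at least $d$ is $\frac1{12}(1-\frac2d)^2$. We also show that no fixed girth and cyclic edge connectivity give the bound $\frac1{108}$ without an error term.
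\end{abstract}

\maketitle

\section{Introduction}

The potential theory of metrized graphs was developed by Chinburg and Rumely \cite{CR} and by Zhang \cite{Zh} for use in the arithmetic of curves. One of its basic invariants is the tau constant $\tg$. Baker and Rumely \cite{BR} conjectured that $\tg\ge C\,\elg$ for a universal $C>0$, where $\elg$ is the total length of $\ga$.

Cinkir \cite{C1} studied $\tg$ under graph operations and established the conjecture for several classes of graphs. In particular, \cite[Theorem 2.24]{C1}, which is credited there to Baker, gives $\tg\ge\elg/108$ when all valences are at least $3$ and \emph{all edges have the same length}. Cinkir proposed $\frac1{108}$ as the universal constant \cite[Remark 2.14]{C1}, and showed in \cite{C3} that hexagonal nets on a torus approach it. In \cite{C2} he proved the Baker--Rumely conjecture for edge connectivity at least $5$, and reduced the general case to cubic graphs. Recently Wang \cite{W} proved the conjecture, with $C=0.00206\ldots$. He also constructed cubic graphs for which $\tg/\elg$ tends to $\frac{59}{7260}<\frac1{108}$. So the equal length hypothesis cannot simply be dropped.

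In this paper, we show that it can be dropped, at the cost of a vanishing error, for a typical graph. We prove in Theorem~\ref{thm cyclic} that a cyclically $k$-edge connected graph with valences at least $d\ge3$ and girth at least $4\log_2k+4$ satisfies
\[
\tg\ \ge\ \Big(1-O\Big(\frac{\log k}{k}\Big)\Big)\cdot\frac1{12}\Big(1-\frac2d\Big)^2\elg
\]
for \emph{every} choice of edge lengths. The constant is optimal for each $d$ (Theorem~\ref{thm optimal}). For $d=3$ it is $\frac1{108}=0.00925\ldots$, and the error term cannot be removed for any $k$ (Theorem~\ref{thm strict}). We then prove in Theorem~\ref{thm random} that for almost all cubic graphs on $n$ vertices, the infimum of $\tg/\elg$ over all edge lengths is $\frac1{108}+O(n^{-\delta})$ with $\delta>0$. As far as we know, the best uniform constant previously available for these cubic graphs was Wang's. We do not determine the optimal constant for the class of all metrized graphs.

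Large girth does not by itself control the resistances, because very short edges can turn a long cycle into an electrically short one. We therefore construct, through each edge, a circulation that does not depend on the tree-like look of the lengths. It starts as the mean of a random walk and is closed up through a sparse random subnetwork. The cost of closing up is bounded by means of an identity of Richman, Shokrieh and Wu \cite{RSW}. For a related use of high connectivity to reduce effective resistances, see \cite{AO}.

\section{The tau constant and circulations}

In this section, we fix notation and recall the formulas that we need. For Thomson's principle, Rayleigh's principle and the Nash-Williams inequality, we refer to \cite[Chapter 2]{LP}.

Let $G$ be a finite connected graph with vertex set $V$, edge set $E$, $v=\#V$ and genus $g=\#E-v+1$. Positive lengths $L_e$ turn $G$ into a metrized graph $\ga$. Valence, girth and connectivity always refer to $G$ and ignore the lengths. We put
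\[
c(G):=\inf\ \tg/\elg,
\]
the infimum being over all choices of lengths. Let $r(x,y)$ be the resistance function of $\ga$, and let $R_e$ be the resistance between the end points $e^+$, $e^-$ of $e$ in $\ga-e$. We set
\[
M_e:=L_e+R_e,\qquad F_e:=L_e/M_e .
\]
Then $\sum_eF_e=g$ by \cite{CR}. For any vertex $p$, \cite[Proposition 2.9]{C1} can be written as
\begin{equation}\label{eqn tau}
\tg=\frac1{12}\sum_{e}L_eF_e^2+\frac14\sum_e\frac{\big(r(e^+,p)-r(e^-,p)\big)^2}{L_e}.
\end{equation}
If $G$ has no loops, then \cite[Theorems 2.5 and 2.7]{C1} give, for each vertex $x$,
\begin{equation}\label{eqn laplace}
\sum_{e=xy}\frac{r(x,p)-r(y,p)}{L_e}=2\kappa(x)-2\delta_p(x),
\qquad \kappa(x):=1-\frac12\sum_{e\ni x}(1-F_e).
\end{equation}

Orient the edges. A \emph{chain} is a function $z:E\to\mathbb R$, and its energy is $\|z\|^2=\sum_fL_fz(f)^2$. It is a \emph{circulation} if it has no sources or sinks. By Thomson's principle,
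\begin{equation}\label{eqn thomson}
M_e=\min\{\|z\|^2: z\text{ is a circulation with }z(e)=1\}.
\end{equation}
The next lemma is a restatement of \cite[Theorem 2.25]{C1}. It follows from \eqref{eqn tau} by H\"older's inequality.

\begin{lemma}\label{lem holder}
If $\sum_eM_e\le K\elg$, then $\tg\ge\elg/(12K^2)$.
\end{lemma}

For very symmetric graphs, suitable circulations are easy to find, and Baker's bound extends to arbitrary lengths with no loss.

\begin{theorem}\label{thm symmetric}
Let $\Phi_e$ be the value of $F_e$ when all edges have length $1$, and let $\Phi=\min_e\Phi_e$. Then $c(G)\ge\Phi^2/12$. In particular, if $G$ is edge-transitive, then $c(G)\ge\frac1{12}(g/\#E)^2$, which exceeds $\frac1{108}$ if all valences are at least $3$.
\end{theorem}

\begin{proof}
We may assume $\Phi>0$. Let $Q$ be the orthogonal projection onto the circulations for the standard inner product. Then $Q_{ee}=\Phi_e$ by \eqref{eqn thomson}. For arbitrary lengths, using the columns of $Q$ in \eqref{eqn thomson} gives
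\[
\sum_e\Phi_e^2M_e\le\sum_fL_f\sum_eQ_{fe}^2=\sum_fL_f\Phi_f .
\]
By the arithmetic-geometric mean inequality, $L_eF_e^2\ge3t^2L_e-2t^3M_e$ for all $t\ge 0$. Take $t^3=\Phi\Phi_e^2$, so that $t^2\ge\Phi\Phi_e$. Summing over $e$ gives $\sum_eL_eF_e^2\ge\Phi\sum_eL_e\Phi_e\ge\Phi^2\elg$, and \eqref{eqn tau} applies. If $G$ is edge-transitive, then $\Phi=g/\#E$, and this exceeds $\frac13$ when $2\#E\ge3v$.
\end{proof}

We will use the following lemma to show that our bounds are sharp.

\begin{lemma}\label{lem upper}
Let $G$ be $d$-regular without loops, where $d\ge3$, and put $K=\frac d{d-2}$. Suppose that the smallest positive eigenvalue of its discrete Laplacian is at least $\lambda>0$. If all edges have length $1$ and $\sum_eM_e\le K(1+\eps)\elg$ with $\eps\ge0$, then
\[
\tg\le\frac{\elg}{12K^2}+C\big(1+\eps\,\elg\big),
\]
where $C$ depends only on $d$ and $\lambda$.
\end{lemma}

\begin{proof}
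Write $\ell=\elg$ and $D=\sum_e(F_e-1/K)^2$. We have $\sum_eF_e=\ell/K+1$ and $M_e=1/F_e\ge1$, so
\[
D\le\sum_e(F_e-1/K)^2M_e\le1+\eps\ell/K .
\]
Moreover $\sum_eF_e^2=\ell/K^2+2/K+D$. Since $\kappa(x)=\frac12\sum_{e\ni x}(F_e-1/K)$, we have $\sum_x\kappa(x)^2\le dD/2$. By \eqref{eqn laplace}, the second sum in \eqref{eqn tau} is at most $\frac4\lambda\sum_x(\kappa(x)-\delta_p(x))^2\le\frac8\lambda(1+dD/2)$.
\end{proof}

\section{Two lemmas on trees}

The first lemma bounds the resistances of the edges outside a spanning tree.

\begin{lemma}\label{lem chords}
Let $H$ be a metrized graph, possibly with loops and multiple edges, and let $T$ be a spanning tree of $H$. Then
\[
\sum_{e\notin T}R_e\le16\,\ell(H).
\]
\end{lemma}

\begin{proof}
Write $r_e=r(e^+,e^-)$. We first show that, for any lengths,
\begin{equation}\label{eqn forests}
\sum_e\frac{r_e^2}{L_e}\le4\,\ell(T).
\end{equation}
Loops contribute nothing, so we may delete them. Consider a multigraph with unit lengths, having $\kappa_1$ spanning trees and $\kappa_2$ spanning forests with two components. By \cite[Theorem C]{RSW},
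\[
\frac{\kappa_2}{\kappa_1}=\frac14\sum_er_e^2+\frac34\sum_e\big(r(e^+,p)-r(e^-,p)\big)^2 .
\]
By Kirchhoff's formula, exactly $\kappa_1r_e$ of these forests separate $e^+$ from $e^-$. Every one of them separates the end points of some edge of $T$. Hence $\sum_er_e^2\le4\sum_{e\in T}r_e$. An edge of length $1/m$ is equivalent to $m$ parallel edges of length $1$. So, by scaling and continuity, $\sum_er_e^2/L_e\le4\sum_{e\in T}r_e$ for arbitrary lengths. Since $r_e\le L_e$, this proves \eqref{eqn forests}.

Now keep the lengths on $T$, and give each $e\notin T$ a new length $L_e'\in[L_e,L_e+\ell(T)]$. The new resistances satisfy $R_e\le R_e'\le\ell(T)$ by Rayleigh's principle. By Brouwer's theorem, we can choose the new lengths so that $L_e'=L_e+R_e'$ for all $e\notin T$. For these edges,
\[
\frac{(r_e')^2}{L_e'}=\frac{(L_e+R_e')(R_e')^2}{(L_e+2R_e')^2}
=\frac{R_e'}4-\frac{L_e^2R_e'}{4(L_e+2R_e')^2}\ge\frac{R_e}4-\frac{L_e}{32}.
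\]
Applying \eqref{eqn forests} to the new lengths gives $\sum_{e\notin T}R_e\le16\,\ell(T)+\frac18\sum_{e\notin T}L_e$.
\end{proof}

For $U\subset V$, let $\partial U$ be the set of edges with exactly one end point in $U$. The second lemma is the known factor two bound for the cut relaxation of the Steiner tree problem \cite{GB}. We include its short proof.

\begin{lemma}\label{lem steiner}
Let $X\subset V$ and let $x_f\ge0$ for $f\in E$. Suppose that $\sum_{f\in\partial U}x_f\ge1$ whenever both $U$ and $V-U$ meet $X$. Then there is a random tree $T\subset G$ containing $X$ such that $\PP(f\in T)\le2x_f$ for every $f$.
\end{lemma}

\begin{proof}
We may assume $\#X\ge2$. By the separation theorem for convex sets, it suffices to find, for any positive costs $c_f$, a tree containing $X$ of cost at most $2\sum_fc_fx_f$. Regard the costs as lengths. Let $N(t)$ be the number of components of the closed $t$-neighborhood of $X$. By Kruskal's algorithm, the points of $X$ can be connected by shortest paths of total cost $2\int_0^\infty(N(t)-1)\,dt$.

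Let $n_f(t)$ be the number of points of $f$ at distance $t$ from $X$. If $N(t)\ge2$, we apply the hypothesis to the vertex set $U$ of each component. Each edge of $\partial U$ contains a point of that component at distance $t$ from $X$. Thus $N(t)\le\sum_fx_fn_f(t)$. Since $\int_0^\infty n_f(t)\,dt=c_f$, the result follows.
\end{proof}

\section{How random walks close up into circulations}

A \emph{system of walks} on $G$ assigns to each directed edge $h$ a random walk $W_h$, of bounded positive length, that starts at the head of $h$. Let $\nu_h(f)$ be the expected number of times that $W_h$ traverses $f$, in either direction. Let $\langle W\rangle$ be the chain of a walk $W$, and let $\bar e$ be the reverse of the oriented edge $e$. We put
\[
\sigma_e:=\one_e+\EE\langle W_e\rangle-\EE\langle W_{\bar e}\rangle .
\]
This is the mean chain of the walk that runs backwards along $W_{\bar e}$, crosses $e$, and continues along $W_e$. We say that the system has \emph{type} $(K,J,\alpha)$, where $K,J\ge1$, if the following conditions hold.
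\begin{enumerate}
\item[(W1)] $\sigma_f(f)=1$ and $\sum_e\sigma_e(f)^2\le K$ for every edge $f$.
\item[(W2)] $\sum_h\nu_h(f)\le J$ for every edge $f$.
\item[(W3)] Each $W_h$ ends at any given vertex with probability at most $\alpha$.
\end{enumerate}
We call $G$ \emph{$(s,k)$-connected} if $\#\partial U\ge k$ whenever $s<\#U<v-s$. None of these conditions involves the edge lengths.

If the $\sigma_e$ were circulations, (W1) and \eqref{eqn thomson} would give $\sum_eM_e\le K\elg$. The following theorem shows that connectivity makes this almost true.

\begin{theorem}\label{thm closing}
Let $G$ be $(s,k)$-connected, with a system of walks of type $(K,J,\alpha)$. Suppose that $\alpha s\le\frac12$ and $\eps:=J/k+\alpha J^2\le10^{-4}$. Then, for all edge lengths,
\[
\sum_eM_e\le K(1+10^4\eps)\,\elg .
\]
\end{theorem}

\begin{proof}
Write $\ell=\elg$, and put
\[
p_0=\frac2k+16\alpha J,\qquad p=2p_0,\qquad q=\frac{p_0}{J+1}.
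\]
Then $p\le Jp\le32\eps$.

\emph{Step 1: making the walks end in a sparse set.} We use a standard form of correlated sampling (compare \cite{KT}). Attach to each directed edge $y$ two exponential variables $Z_y^+$ and $Z_y^-$ of mean $1$, all independent. Call $y$ \emph{marked} if $\min(Z_y^+,Z_y^-)\le2\alpha$. This has probability at most $4\alpha$. Let $X$ be the set of heads of the marked directed edges.

Let $\pi_h(y)$ be the probability that the last step of $W_h$ is $y$. By (W3), $\pi_h(y)\le\alpha$. For an edge $e$, let $m_e^+=\min_yZ_y^+/\pi_e(y)$. This minimum is exponential of mean $1$. The minimizing $y$ has law $\pi_e$ and is independent of $m_e^+$. Using fresh randomness, sample $W_e$ conditioned on having this last step. Define $m_e^-$ and sample $W_{\bar e}$ in the same way from the $Z_y^-$. Let $P_e$ be the resulting walk through $e$.

Call $e$ \emph{successful} if $m_e^+\le2$ and $m_e^-\le2$. This event has probability $(1-\exp(-2))^2>\frac12$, and it is independent of $P_e$. When it occurs, both ends of $P_e$ lie in $X$.

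\emph{Step 2: joining the ends by a sparse tree.} Given the marks, set
\[
x_f=\frac1k+2\sum_{y\text{ marked}}\nu_y(f).
\]
Suppose that $U$ and $V-U$ both meet $X$. If both have more than $s$ vertices, then $\#\partial U\ge k$. Otherwise one of them has at most $s$ vertices and contains the head of a marked $y$. A walk with the law of $W_y$ leaves that set with probability at least $1-\alpha s\ge\frac12$. In both cases $\sum_{f\in\partial U}x_f\ge1$. So Lemma~\ref{lem steiner}, applied conditionally on the marks, gives a random tree $T\supset X$. By (W2),
\[
\PP(f\in T)\le2\,\EE x_f\le p_0 .
\]

\emph{Step 3: an auxiliary network.} \emph{Select} each edge with probability $q$, independently of everything else. Call $e$ \emph{active} if it is selected and successful, and let $A_e$ be this event. Thus $\PP(A_e)\ge q/2$.

Form a metrized graph $H$ as follows. Start with $T$, with its lengths from $\ga$. For each active $e$, add a new edge $\hat e$ from the first vertex of $P_e$ to the last, with the same length as the walk $P_e$. Let $n_e(f)$ be the number of times that $P_e$ traverses $f$, and put
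\[
N(f)=\one_{f\in T}+\sum_{e\text{ active}}n_e(f).
\]
By (W2), $\EE N(f)\le p_0+q(J+1)=p$. Since $\ell(H)=\sum_fL_fN(f)$, Lemma~\ref{lem chords} gives
\begin{equation}\label{eqn aux}
\frac q2\sum_e\EE[R_{\hat e}\mid A_e]\le\EE\sum_{e\text{ active}}R_{\hat e}\le16p\ell ,
\end{equation}
where $R_{\hat e}$ is computed in $H$.

For active $e$, let $\eta_e$ be the unit current flow in $H-\hat e$ from the last vertex of $P_e$ to the first. It has energy $R_{\hat e}$, and it carries at most $1$ on each edge. Define a chain on $G$ by
\[
\rho_e=\eta_e|_T+\sum_{e'\ne e,\ e'\text{ active}}\eta_e(\hat e')\,\langle P_{e'}\rangle .
\]
Then $\langle P_e\rangle+\rho_e$ is a circulation on $G$. Taking expectations given $A_e$, we see that
\[
z_e:=\sigma_e+\bar\rho_e,\qquad\text{where }\bar\rho_e:=\EE[\rho_e\mid A_e],
\]
is a circulation.

\emph{Step 4: averaging makes the correction small.} Let $N_e(f)$ be $N(f)$ without the term of $e$. It is independent of the selection of $e$, and conditioning on the success of $e$ at most doubles its mean. Hence $\EE[N_e(f)\mid A_e]\le2p$. Since $|\rho_e(f)|\le N_e(f)$, we obtain
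\begin{equation}\label{eqn sup}
|\bar\rho_e(f)|\le2p .
\end{equation}
Next, put
\[
S_e(f)=\one_{f\in T}\,\eta_e(f)^2+\sum_{e'\ne e,\ e'\text{ active}}n_{e'}(f)\,\eta_e(\hat e')^2 ,
\]
so that $\sum_fL_fS_e(f)=R_{\hat e}$. By the Cauchy--Schwarz inequality, $|\rho_e(f)|\le\sqrt{N_e(f)S_e(f)}$. A second application gives $\bar\rho_e(f)^2\le2p\,\EE[S_e(f)\mid A_e]$. By \eqref{eqn aux},
\[
\sum_e\|\bar\rho_e\|^2\le\frac{64p^2}q\,\ell=128p(J+1)\ell .
\]
By (W1), $\sum_e\|\sigma_e\|^2\le K\ell$. By (W2), $\sum_e|\sigma_e(f)|\le J+1$, so \eqref{eqn sup} bounds the sum of the cross terms by $4p(J+1)\ell$. Therefore
\[
\sum_e\|z_e\|^2\le\big(K+132p(J+1)\big)\ell\le K(1+8448\eps)\ell .
\]
Finally, $z_e(e)\ge1-2p$ by \eqref{eqn sup}, and $(1-2p)^{-2}\le1+160\eps$. The result now follows from \eqref{eqn thomson}.
\end{proof}

\section{The tau constant and the cyclic edge connectivity}

Recall that $G$ is \emph{cyclically $k$-edge connected} if $\#\partial U\ge k$ whenever the subgraphs induced by $U$ and by $V-U$ both contain a cycle.

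\begin{theorem}\label{thm cyclic}
There is an absolute constant $C$ with the following property. Let $d\ge3$ and $k\ge2$. Let $G$ be cyclically $k$-edge connected, with all valences at least $d$ and girth at least $4\log_2k+4$. Then, for all edge lengths,
\[
\tg\ge\Big(1-\frac{C\log k}k\Big)\cdot\frac1{12}\Big(1-\frac2d\Big)^2\elg .
\]
\end{theorem}

\begin{proof}
Taking $C$ large, we may assume that $k$ is large. An induced forest with $m$ vertices has at least $m+2$ boundary edges. Hence $G$ is $(k,k)$-connected.

Put $j=\lceil2\log_2k\rceil$, so that the girth is at least $2j+2$. Let $W_h$ be the non-backtracking random walk that continues $h$ for $j$ steps. All trajectories of $W_e$ and $W_{\bar e}$, together with $e$, reach any given edge by at most one route. Similarly, different trajectories of $W_h$ have different end points. So $\sigma_e(e)=1$, and (W3) holds with $\alpha=2^{-j}\le k^{-2}$.

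The probability of following a given route of $i$ steps is the product of $1/(\text{valence}-1)$ over the $i$ vertices where a choice is made. It is at most $(d-1)^{-i}$, and it is unchanged when the route is reversed. Hence, for fixed $f$ and $i$, the probabilities of all routes that traverse $f$ at step $i$ sum to $2$. This gives (W2) with $J=2j$, and
\[
\sum_e\sigma_e(f)^2\le1+2\sum_{i\ge1}(d-1)^{-i}=\frac d{d-2}.
\]
By Theorem~\ref{thm closing},
\begin{equation}\label{eqn sumM}
\sum_eM_e\le\frac d{d-2}\Big(1+O\Big(\frac{\log k}k\Big)\Big)\elg ,
\end{equation}
and Lemma~\ref{lem holder} completes the proof.
\end{proof}

\begin{remark}
A cyclically $k$-edge connected cubic graph with at least $2k$ vertices has girth at least $k$. Indeed, a shortest cycle of length less than $k$ would have fewer than $k$ boundary edges, so its complement would be a forest with fewer than $k$ vertices. Thus the girth hypothesis is automatic for such graphs when $k$ is large.
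\end{remark}

We recall some facts about the uniformly random simple $d$-regular graph on $n$ vertices, where $d\ge3$ is fixed and $n\to\infty$. It has girth at least any given number with probability bounded away from $0$ \cite{B1}. By \cite{B2}, there is $\iota=\iota(d)\in(0,1]$ such that, with probability tending to $1$,
\begin{equation}\label{eqn expansion}
\#\partial U\ge\iota\,\#U\quad\text{whenever }\#U\le n/2 .
\end{equation}
By the discrete Cheeger inequality, \eqref{eqn expansion} implies the spectral hypothesis of Lemma~\ref{lem upper} with $\lambda=\iota^2/(2d)$.

\begin{theorem}\label{thm optimal}
For all $d\ge3$ and $k\ge2$, the infimum of $c(G)$ over the graphs in Theorem~\ref{thm cyclic} is at most $\frac1{12}(1-\frac2d)^2$. Hence it tends to this number as $k\to\infty$.
\end{theorem}

\begin{proof}
Let $k'\ge k$ be large. There are arbitrarily large $d$-regular graphs that satisfy \eqref{eqn expansion} and have girth at least $k'/\iota$. They are cyclically $k'$-edge connected, so \eqref{eqn sumM} holds for them with $k'$ in place of $k$. Apply Lemma~\ref{lem upper}, and let first $n$ and then $k'$ tend to infinity.
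\end{proof}

The next theorem shows that Cinkir's conjecture fails at every level of connectivity, although by less and less.

\begin{theorem}\label{thm strict}
For every $k\ge4$, there is a cyclically $k$-edge connected cubic graph $G$ of girth $k$ with $c(G)<\frac1{108}$.
\end{theorem}

\begin{proof}
The group $\langle a,b\mid a^k=b^2=1\rangle$ is residually finite. For $m\ge2k+1$, choose a finite quotient that is injective on the ball of radius $2m+1$, and let $G$ be its Cayley graph. Then $G$ is cubic, vertex-transitive and of girth $k$, and no cycle of length at most $2m+1$ contains a $b$-edge. The cyclic edge connectivity of a connected vertex-transitive cubic graph equals its girth \cite{NS}, so $G$ is cyclically $k$-edge connected.

Give the $b$-edges length $1$ and the $a$-edges length $t\in(0,1]$. By symmetry, $F_e$ takes only two values $F_a$ and $F_b$, and $\sum_eF_e=g$ gives $2F_a+F_b=1+2/v$. Let $R_b(t)$ be the value of $R_e$ on a $b$-edge, and put $\delta=4^{-k}/100$.

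Delete a $b$-edge, and let $n_i$ be the number of edges joining distance $i-1$ to distance $i$ from one of its end points. Then $n_i\le2^i$. Also $n_k\le2^k-1$, because this end point lies on a cycle of length $k$. The Nash-Williams inequality, applied to the first $m$ layers around both end points, gives
\[
R_b(1)\ge2(1-2^{-m}+4^{-k})\ge2+100\delta .
\]
In particular $F_b<\frac13-2\delta$ at $t=1$. As $t\to0$, the $a$-cycles are contracted, and $F_b$ tends to $(v/2-v/k+1)/(v/2)>\frac12$. So we can choose $t$ with $F_b=\frac13-2\delta$. Then $F_a=\frac13+\delta+\frac1v$ and $R_b(t)\le2+20\delta$. Since $R_b(t)\ge tR_b(1)$ by Rayleigh's principle, we get $1-t\ge5\delta$. There are $v$ edges of type $a$ and $v/2$ of type $b$, so
\[
\sum_eL_eF_e^2-\frac{\elg}9\le v\Big(-\frac23\delta(1-t)+3\delta^2\Big)+O(1)\le-\frac{\delta^2v}3+O(1).
\]

By symmetry, $\kappa(x)=1/v$ for all $x$. Hence, by \eqref{eqn laplace}, the second sum in \eqref{eqn tau} equals $\frac2v\sum_xr(x,p)$, which is at most twice the diameter of $G$. Balls of radius $m$ have at least $2^{\lfloor m/2\rfloor}$ vertices. Packing them along a geodesic shows that the diameter is $o(v)$ as $m\to\infty$. Therefore
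\[
\tg-\frac{\elg}{108}\le-\frac{\delta^2v}{36}+o(v),
\]
which is negative for large $m$.
\end{proof}

\begin{remark}
For $d=3$, the true size of the error in Theorem~\ref{thm cyclic} thus lies between constant multiples of $16^{-k}$ and $(\log k)/k$. We have not determined its order.
\end{remark}

\section{The tau constants of almost all cubic graphs}

With positive probability, a random cubic graph contains a triangle, so Theorem~\ref{thm cyclic} does not apply to it. In this section, we bias the walks away from short cycles, which spreads the extra energy they cause over many edges.

\begin{lemma}\label{lem unicyclic}
Let $j\ge2$, and let $G$ be a simple cubic graph in which every ball of radius $6j$ induces a subgraph with at most one cycle. Then $G$ has a system of walks of type
\[
\big(\,3+2(7/8)^{j-2},\ 4j,\ (3/4)^{j-1}\,\big).
\]
\end{lemma}

\begin{proof}
Call a cycle \emph{short} if it has at most $2j+1$ edges. Two short cycles are at distance more than $4j$. Within distance $4j$ of a short cycle, $G$ consists of the cycle and of pendant trees. The \emph{depth} of a vertex there is its distance from the cycle, and the depth of a tree edge is that of its deeper end point. Put $\eps_i=\frac23(\frac78)^{i-1}$ for $1\le i<j$, and $\eps_i=0$ for $i\ge j$. Define $\beta_i>0$ by
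\[
2\beta_i^2(2-\eps_{i+1})=1-\eps_i .
\]
Then $\frac14<\beta_i\le\frac12$, and $\beta_i=\frac12$ for $i\ge j$.

Let $W_h$ be the non-backtracking random walk that continues $h$ for $j$ steps, with two changes.
\begin{enumerate}
\item[(a)] On arriving at a vertex of depth $i$ with $1\le i<j$ from a deeper vertex, it continues towards the cycle with probability $\beta_i$, and otherwise turns away from it.
\item[(b)] After one step along a short cycle, it leaves the cycle. The initial edge $h$ does not count as a step.
\end{enumerate}

Each trajectory has at most one edge on any short cycle. It follows that trajectories are paths that avoid the initial edge, and that two trajectories of $W_h$ never meet after separating. It also follows that $W_e$ and $W_{\bar e}$ can use a common edge only if $e$ lies on a triangle. In that case they use it in the same direction, and their contributions to $\sigma_e$ have opposite signs. Hence $\sigma_f(f)=1$ and
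\begin{equation}\label{eqn routes}
\sum_e\sigma_e(f)^2\le1+\sum_h\nu_h(f)^2 ,
\end{equation}
where each nonzero $\nu_h(f)$ is the probability of a single route.

Apart from at most one forced step, every step has probability at most $\frac34$. This gives (W3). A trajectory either turns once as in (a), or makes one forced step as in (b), or does neither. All its other steps have probability at most $\frac12$. So each route is at most twice as likely as for the unbiased walk, which gives (W2) with $J=4j$.

It remains to bound the right side of \eqref{eqn routes}. If $f$ is at distance at least $2j$ from all short cycles, the routes to $f$ are unbiased, and the bound is $3$. Otherwise they stay within distance $3j$ of one short cycle. We only increase the sum by making the pendant trees and the walks infinite. For $f$ of depth $i$, it then equals $I_i+O_i$. Here $I_i$ consists of the term $1$ and the routes that cross $f$ towards the cycle, and $O_i$ consists of those that cross $f$ away from it. Sorting the routes by their previous edge, we get
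\[
I_i=1+2\beta_i^2I_{i+1},\qquad O_{i+1}=\frac{1+O_i}4+(1-\beta_i)^2I_{i+1}.
\]
Since $I_i=2$ for $i\ge j$, we have $I_i=2-\eps_i$ for all $i$. In particular $I_1=\frac43$.

A tree edge of depth $1$ receives, each with probability $\frac12$, the routes from the two neighboring pendant trees and the walks of four directed cycle edges. Thus $O_1=\frac12I_1+1=1+\eps_1$. In the same way, the sum for an edge of the cycle is $1+\frac12I_1+\frac12<3$.

Since $I_{i+1}\ge2(1-\eps_i)$, we have
\[
(1-\beta_i)^2I_{i+1}=I_{i+1}+\frac{1-\eps_i}2-\sqrt{2I_{i+1}(1-\eps_i)}\le\frac12+\frac32\eps_i-\eps_{i+1}.
\]
Hence $O_i\le1+\eps_i$ implies $O_{i+1}\le1+\frac74\eps_i-\eps_{i+1}$. By induction, $O_i\le1+\eps_i$ for $i<j$, and $O_j\le1+\frac74\eps_{j-1}$. For $i\ge j$ we have $O_{i+1}-1=\frac14(O_i-1)$. Therefore $I_i+O_i\le3+\frac74\eps_{j-1}$ for all $i$, which proves (W1).
\end{proof}

\begin{theorem}\label{thm random}
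There is $\delta>0$ with the following property. For a proportion of the simple cubic graphs $G$ on $n$ labeled vertices that tends to $1$ as the even number $n$ tends to infinity, $G$ is connected and
\[
\Big|c(G)-\frac1{108}\Big|\le n^{-\delta}.
\]
For these graphs, equal edge lengths minimize $\tg/\elg$ up to an error of $2n^{-\delta}$.
\end{theorem}

\begin{proof}
With probability tending to $1$, the graph $G$ satisfies \eqref{eqn expansion}, and every ball of radius $\lfloor\frac15\log_2n\rfloor$ contains at most one cycle \cite[Lemma 2.1]{LS}. Apply Lemma~\ref{lem unicyclic} with $j=\lfloor\frac1{30}\log_2n\rfloor$. Put $\alpha=(3/4)^{j-1}$ and $s=1/(2\alpha)$. By \eqref{eqn expansion}, $G$ is $(s,\iota s)$-connected. So Theorem~\ref{thm closing} applies with $\eps=O(j^2(3/4)^j)$. For some $\delta'\in(0,1)$ and all edge lengths, it gives
\[
\sum_eM_e\le\big(3+O(n^{-\delta'})\big)\elg .
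\]
By Lemma~\ref{lem holder}, $c(G)\ge\frac1{108}-O(n^{-\delta'})$. By Lemma~\ref{lem upper}, equal lengths give $\tg/\elg\le\frac1{108}+O(n^{-\delta'})$. Any positive $\delta<\delta'$ now has the required property.
\end{proof}

\end{document}
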